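# The optimal comparison of $J$ and $d_1$ on every compact Kähler manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darvas, George and Smith found the optimal constants comparing the $J$ functional with the $d_1$ metric for toric potentials. We prove their inequality on every compact Kähler manifold, remove the additive constant from the lower bound, and extend that bound to all metrics $d_p$. We also show that the constants are optimal on each individual Kähler manifold, as conjectured by Darvas. To do so, we prove that every Kähler class contains a closed positive current supported on a compact pluripolar set. This answers a question of McCleerey.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge1$. Put $d^c=\frac{\sqrt{-1}}2(\bar\partial-\partial)$, $\omega_u=\omega+dd^cu$ and $V=\int_X\omega^n$. Let $\mathcal H$ be the space of Kähler potentials, and set
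$$\mathrm{MA}(u)=\frac{\omega_u^n}{V},\qquad \mu=\mathrm{MA}(0),\qquad I(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j},$$
$$J_v(u)=\int_X(u-v)\,\mathrm{MA}(v)-I(u)+I(v),\qquad J=J_0 .$$
For $1\le p<\infty$, let $d_p$ be the length metric on $\mathcal H$ defined by the norms of $L^p(\mathrm{MA}(u))$. Its completion is the finite energy class $\mathcal E^p$ [Da1]. Finally, let
$$c_n=\frac2{n+1}\Big(\frac n{n+1}\Big)^n .$$

### Previously known results

By [Da1, DR] there are constants $m,M,D>0$ such that
$$mJ(u)-D\le d_1(0,u)\le MJ(u)+D\qquad\text{whenever } I(u)=0.\tag{1}$$
One can take $M=2$, which is optimal, and $m=2^{-2n-6}$; see [DGS, Da3].

Darvas, George and Smith [DGS] proved (1) with $m=c_n$ for invariant potentials on toric manifolds. They proved the analogue for slopes of geodesic rays on all Kähler manifolds, and conjectured that (1) always holds with $m=c_n$. For test configurations, the same constants had appeared in work of Boucksom, Hisamoto and Jonsson [BHJ, Theorem 7.9].

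Bachhuber, Benda, Christophel and Darvas [BBCD] proved that $c_n$ is optimal on each toric manifold. They also showed that a ray attaining $c_n$ exists if and only if $[\omega]$ contains a *plurisupported* current, that is, a closed positive current carried by a pluripolar set. Darvas' 2026 survey lists the general case as open and conjectures that $c_n$ is the optimal constant for all Kähler manifolds [Da3, Conjecture 3.3].

Effective real divisors give plurisupported currents. McCleerey asked whether the class of every plurisupported current lies in the real Néron–Severi space [Mc, Question 1.7]. For arbitrary Kähler classes, Tosatti [To, Proposition 2.1] constructed closed positive currents supported on closed sets of Lebesgue measure zero.

### New results

**Theorem A.** *There is $D=D(X,\omega)$ such that every $u\in\mathcal E^1$ with $I(u)=0$ satisfies*
$$c_nJ(u)\le d_1(0,u)\le 2J(u)+D .$$
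*On every $(X,\omega)$, the lower and upper limits of $d_1(0,u)/J(u)$, as $J(u)\to\infty$ in $\mathcal H\cap I^{-1}(0)$, are exactly $c_n$ and $2$.*

This proves both conjectures, with no additive constant in the lower bound. The assertions about the constant $2$ were known and are included for completeness.

The lower bound is part of a family of sharp inequalities. Put
$$c_{n,p}=\Big(\int_0^1\Big|1-\frac{n+1}nx\Big|^pnx^{n-1}dx\Big)^{1/p}.$$
Then $c_{n,1}=c_n$ and $c_{n,2}=1/\sqrt{n(n+2)}$.

**Theorem B.**

1. *If $u,v\in\mathcal E^p$ and $I(u)=I(v)$, then $d_p(u,v)\ge c_{n,p}J_v(u)$.*
2. *If $u,v\in\mathcal E^1$, then $d_1(u,v)\ge\big(2^{1/(n+1)}-1\big)\int_X|u-v|\,\mathrm{MA}(v)$.*

*Both constants are optimal on every $(X,\omega)$, even if one takes $v=0$, restricts to $u\in\mathcal H$ and allows an additive constant.*

The constant in part 2 has order $1/n$. The standard estimate [Da2, Theorem 3.32] gives $2^{-2n-6}$.

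Optimality rests on the following substitute for a hyperplane section.

**Theorem C.** *For every $\varepsilon>0$ there is an $\omega$-psh function $\varphi\le0$ with $\int_X|\varphi|\,d\mu\le\varepsilon$ such that $K=\{\varphi=-\infty\}$ is compact and*
$$\omega+dd^c\varphi=0\quad\text{on }X\setminus K .$$
*Moreover, $X\setminus K$ is Stein.*

Thus every Kähler class contains a plurisupported current. Taking $X$ non-projective answers McCleerey's question in the negative. By [BBCD, Theorem 1.4], it also follows that every compact Kähler manifold carries a geodesic ray attaining $c_n$.

We prove the inequalities in Section 3, Theorem C in Section 4, and optimality in Section 5.

## 2. Background

Let $\mathcal C$ be the set of continuous $\omega$-psh functions. It is the uniform closure of $\mathcal H$. For $k\in C^0(X)$, let $P(k)\in\mathcal C$ be the largest $\omega$-psh function below $k$, and write $P(u,v)=P(\min(u,v))$. We use the following standard facts. For (F1)–(F3) see [GZ], and for (F4)–(F5) see [Da1, Da2].

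**(F1)** The functional $I$ is nondecreasing and concave on $\mathcal C$, with derivative $\mathrm{MA}$ along segments. In particular,
$$\int(u-v)\,\mathrm{MA}(u)\le I(u)-I(v)\le\int(u-v)\,\mathrm{MA}(v),$$
so $J_v(u)\geq0$. Also, $\sup_Xu-\int u\,d\mu$ is bounded on the set of $\omega$-psh functions.

**(F2)** For $k,k'\in C^0(X)$, the measure $\mathrm{MA}(P(k))$ is carried by $\{P(k)=k\}$, and the Berman–Boucksom formula holds:
$$\frac d{ds}I(P(k+sk'))=\int k'\,\mathrm{MA}(P(k+sk')).$$

**(F3)** (Demailly's inequality.) If $u\le v$ in $\mathcal C$, then $\mathbf 1_{\{u=v\}}\mathrm{MA}(u)\le\mathrm{MA}(v)$.

**(F4)** Fix $v\in\mathcal H$. For $u\in\mathcal C$, let $f_u$ be the initial velocity of the weak geodesic from $v$ to $u$, parametrized by $[0,1]$. The map $u\mapsto f_u$ is nondecreasing, $f_{u+c}=f_u+c$, and $\inf(u-v)\le f_u\le u-v$. Moreover,
$$d_p(u,v)^p=\int|f_u|^p\,\mathrm{MA}(v),\qquad d_1(u,v)=I(u)+I(v)-2I(P(u,v)).$$
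These identities pass from $u\in\mathcal H$ to $u\in\mathcal C$ because all terms are continuous under uniform convergence.

**(F5)** Any $u,v\in\mathcal E^p$ are decreasing limits of sequences $u_j,v_j\in\mathcal H$. Along such sequences, $I$, $d_p(u_j,v_j)$, $J_{v_j}(u_j)$ and $\int|u_j-v_j|\,\mathrm{MA}(v_j)$ converge to their values at $u,v$.

In the setting of (F4) we have
$$\int f_u\,\mathrm{MA}(v)=I(u)-I(v),\qquad\int(f_u)_+\,\mathrm{MA}(v)=I(u)-I(P(u,v)).\tag{2}$$
The first identity follows from (F4) when $u\ge v$, and in general by adding a constant to $u$. The second then follows from $2x_+=|x|+x$.

## 3. The inequalities

The contact set argument in the next lemma is in the spirit of Darvas, Di Nezza and Lu [DDL, §4].

**Lemma 1.** *Let $u\in\mathcal C$, $0\le k\in C^0(X)$ and $\Gamma(s)=I(u)-I(P(u-sk))$. Then $\Gamma(1)\ge\lambda^{n+1}\Gamma(1/\lambda)$ for $0<\lambda\le1$.*

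*Proof.* Write $u_s=P(u-sk)$ for $s\geq 0$. Since $\lambda u_s+(1-\lambda)u$ is $\omega$-psh and lies below $u-\lambda sk$, we have
$$\lambda u_s+(1-\lambda)u\le u_{\lambda s}\le u-\lambda sk .$$
Both inequalities are equalities on $Z=\{u_s=u-sk\}$. By (F3) and (F2),
$$\mathrm{MA}(u_{\lambda s})\ge\mathbf 1_Z\,\mathrm{MA}(\lambda u_s+(1-\lambda)u)\ge\lambda^n\mathbf 1_Z\,\mathrm{MA}(u_s)=\lambda^n\mathrm{MA}(u_s).$$
Since $\Gamma'(s)=\int k\,\mathrm{MA}(u_s)$, this gives $\Gamma'(\lambda s)\ge\lambda^n\Gamma'(s)$. Integrate over $[0,1/\lambda]$ and use $\Gamma(0)=0$. ∎

**Proposition 2.** *Let $v\in\mathcal H$, $u\in\mathcal C$, $f=f_u$ and $g=u-v$. For $t\in\mathbb R$ and $0<\lambda\le1$,*
$$\int(f-t)_+\,\mathrm{MA}(v)\ge\lambda^n\int\big(\lambda f+(1-\lambda)g-t\big)_+\,\mathrm{MA}(v).\tag{3}$$

*Proof.* Replacing $u$ by $u-t$, we may assume $t=0$. Apply Lemma 1 with $k=g_+$. By (2), the left side of (3) is $\Gamma(1)$.

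Put $w=P(u-g_+/\lambda)$ and $c=(1-\lambda)/\lambda$. Then $w\le u$ and $w-v\le-cg$, so (F4) gives $f_w\le\min(f,-cg)$. Hence, by (2),
$$\Gamma(1/\lambda)=\int(f-f_w)\,\mathrm{MA}(v)\ge\int(f+cg)_+\,\mathrm{MA}(v).$$
Multiplying by $\lambda^{n+1}$ gives (3). ∎

Let $\xi$ be a random variable with density $nx^{n-1}$ on $[0,1]$.

**Corollary 3.** *In the setting of Proposition 2, put $A=\int g\,\mathrm{MA}(v)$. For every convex $\chi:\mathbb R\to\mathbb R$,*
$$\int\chi(f)\,\mathrm{MA}(v)\ge\mathbb E\,\chi\Big(A-\frac{n+1}nJ_v(u)\,\xi\Big).\tag{4}$$

*Proof.* Write $J=J_v(u)\ge0$. By (2), $f$ has mean $A-J$. Since $\mathbb E\xi=n/(n+1)$, equality holds in (4) for affine $\chi$.

Dropping the positive part on the right of (3) gives, for $0\le\lambda\le1$,
$$\int(f-t)_+\,\mathrm{MA}(v)\ge\lambda^n(A-t-\lambda J)=\int_0^\lambda\Big(A-t-\frac{n+1}nJx\Big)nx^{n-1}dx .$$
The expression in parentheses is nonincreasing in $x$. Maximizing over $\lambda$ therefore proves (4) for $\chi(x)=(x-t)_+$.

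Both variables in (4) are bounded. On a compact interval, $\chi$ is a uniform limit of sums of an affine function and positive multiples of functions $(x-t)_+$. This proves (4) in general. ∎

**Proof of the inequalities in Theorems A and B.** By (F5) we may assume $u,v\in\mathcal H$. The normalization $I(u)=I(v)$, where required, is restored by adding constants that tend to zero.

If $I(u)=I(v)$, then $A=J_v(u)$. So (4) with $\chi(x)=|x|^p$ is Theorem B(1). The case $p=1$, $v=0$ is the lower bound in Theorem A.

For Theorem B(2), take $t=0$ and $\lambda=2^{-1/(n+1)}$ in (3), and put $c=1/\lambda-1\in(0,1)$. Since $f\le g$,
$$d_1(u,v)=\int(2f_+-f)\,\mathrm{MA}(v)\ge\int\big((f+cg)_+-f\big)\,\mathrm{MA}(v)=\int\max(cg,-f)\,\mathrm{MA}(v)\ge c\int|g|\,\mathrm{MA}(v).$$

Finally, if $v=0$ and $I(u)=0$, then $\sup u\geq0$, and (F1) gives
$$d_1(0,u)=2\int f_+\,d\mu\le2\sup u\le2J(u)+D.\qquad∎$$

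## 4. Proof of Theorem C

For a Kähler form $\sigma$, let $\mathcal A(\sigma)$ be the set of continuous functions $u\ge0$ on $X$ that are smooth on $\{u>0\}$ and satisfy
$$\sigma+dd^cu=0\quad\text{on }\{u>0\}.$$
This set contains $0$.

Every $u\in\mathcal A(\sigma)$ is $\sigma$-psh. Indeed, let $\Phi$ be a local potential of $\sigma$. Then $\Phi+u$ is pluriharmonic where $u>0$. At a zero of $u$ it satisfies the submean inequality, because $\Phi+u\ge\Phi$ with equality at that point.

The set $\{u>0\}$ is Stein, since $-\log u$ is a strictly psh exhaustion. We allow Stein manifolds to be disconnected or empty.

We will show that any element of $\mathcal A(\omega)$ can be raised by a definite amount. Put
$$a=\frac1{2(b_2(X)+1)},\qquad\kappa=\frac a{n+a},\qquad\text{so that}\quad\frac{n\kappa}a=1-\kappa .$$
In a chart identified with the ball $B_6\subset\mathbb C^n$, write $B_r$ for the concentric ball of radius $r$.

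**Proposition 4.** *Let $u\in\mathcal A(\sigma)$. Let $h\ge0$ be smooth with compact support in such a ball $B_1$, and suppose that $\sigma-dd^ch>0$. For every $\varepsilon>0$ there is $u'\in\mathcal A(\sigma-\kappa\,dd^ch)$ such that*
$$u'\le u+\kappa h,\qquad u'\ge u+\kappa h-\varepsilon\ \text{ on }\{u\ge\varepsilon\},\qquad\int(u+\kappa h-u')\,d\mu\le\varepsilon .$$

It is essential that $\kappa$ does not depend on $u$ or $\varepsilon$.

We first approximate $\sigma+dd^cu$ in the chart by divisors, following the method of Duval and Sibony [DS]. The periods cannot in general be made rational, but a convex combination of at most $b_2(X)+1$ rational approximations suffices. We then remove the gluing error by solving a weighted $\bar\partial$-equation.

We use three classical results.

**(H1)** [De, Chapter VIII, §6] Let $Y$ be Stein with a Kähler form $\sigma$, not necessarily complete. Let $\phi$ be smooth with $dd^c\phi+\mathrm{Ric}\,\sigma\ge\sigma$. For every smooth $\bar\partial$-closed $(0,1)$-form $\alpha\in L^2(e^{-\phi})$ there is a smooth function $\beta$ with $\bar\partial\beta=\alpha$ and
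$$\int_Y|\beta|^2e^{-\phi}\sigma^n\le C_n\int_Y|\alpha|^2e^{-\phi}\sigma^n.$$

**(H2)** [HW, Lemma 4.4] If $\beta$ is smooth on a small ball $B(x,r)$ of $(X,\sigma)$, then
$$|\beta(x)|\le C\Big(r^{-n}\|\beta\|_{L^2(B(x,r))}+r\sup_{B(x,r)}|\bar\partial\beta|\Big),$$
where $C$ depends only on $(X,\sigma)$.

**(H3)** [Hö, Theorem 4.2.13] A psh function on a ball is an $L^1_{\rm loc}$ limit of functions $N^{-1}\log|H|$, with $H$ holomorphic and $N$ a positive integer.

### Proof of Proposition 4

Write $\sigma=dd^c\Phi$ on $B_6$, and put $\Omega=\{u>0\}$ and $U=\Omega\cap B_5$. Both sets are Stein.

It suffices to prove the proposition for $(u-t)_+$ and $\varepsilon/2$, for some $0<t<\varepsilon/2$. By Sard's theorem, we can choose $t$ to be a regular value of both $u|_\Omega$ and $u|_{\Omega\cap\partial B_5}$. We may therefore assume that $\Omega$ and $U$ are interiors of compact manifolds with corners. In particular, they have finitely generated homology.

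Fix
$$L=2n+18,\qquad\eta=\varepsilon/(L+10).$$

**Step 1: periods.** For a pluriharmonic function $g$, let $\mathrm{per}(g)$ be the de Rham class of $\pi^{-1}d^cg$. If this class has integer periods, then $g=\log|G|$ for a nowhere vanishing holomorphic function $G$.

On a Stein manifold, every real class of degree one has the form $\mathrm{per}(g)$. Indeed, given a closed real $1$-form $\gamma$, solve $\bar\partial s=\gamma^{0,1}$. Then $\gamma=d\,\mathrm{Re}\,s+2d^c\,\mathrm{Im}\,s$, and $\mathrm{Im}\,s$ is pluriharmonic.

Consider the Mayer–Vietoris map
$$\delta:H^1(U,\mathbb R)\to H^2(\Omega\cup B_5,\mathbb R).$$
Its kernel $\Lambda_0$ is the image of $H^1(\Omega,\mathbb R)$. Let $\Lambda$ be the preimage under $\delta$ of the image of $H^2(X,\mathbb R)$. Both subspaces are defined over $\mathbb Q$. Thus $\Lambda=\Lambda_0\oplus\Lambda_1$ for a rational subspace $\Lambda_1$ of dimension $m\le b_2(X)$.

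The forms $d^c\Phi$ and $-d^cu$ are primitives of $\sigma$ on $B_5$ and $\Omega$ respectively. Hence $\delta\,\mathrm{per}(\Phi+u)$ is the restriction of $\pm\pi^{-1}[\sigma]$, and we can write
$$\mathrm{per}(\Phi+u)=y+z,\qquad y\in\Lambda_0,\quad z\in\Lambda_1 .$$

Choose a linear map $Q_0$ from $\Lambda_0$ to pluriharmonic functions on $\Omega$, and a linear map $Q_1$ from $\Lambda_1$ to pluriharmonic functions on $U$, such that $\mathrm{per}(Q_k(e)|_U)=e$ for $e\in\Lambda_k$.

Take a rational point $y'\in\Lambda_0$ close to $y$. Take a small nondegenerate simplex in $\Lambda_1$ with barycenter $z$, and move its vertices slightly to rational points $z_0,\dots,z_m$. Then
$$z=\sum_ja_jz_j,\qquad\sum_ja_j=1,\qquad a_j\ge a .$$
Put $q=Q_0(y'-y)$ and $g_j=\Phi+u+q+Q_1(z_j-z)$. The $g_j$ are pluriharmonic on $U$ and have rational periods. If $y'$ and the $z_j$ are close enough to $y$ and $z$, then
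$$\sum_ja_jg_j=\Phi+u+q,\qquad|q|\le\eta\ \text{ on }\{u\ge\eta\},\qquad|g_j-\Phi-u|\le\eta\ \text{ on }\{u\ge\eta\}\cap\overline{B_4}.\tag{5}$$

From now on, $N$ is a sufficiently large and divisible integer. Constants $C$ may depend on all the fixed data, but not on $N$ or on the point considered. We write $Ng_j=\log|G_j|$ with $G_j$ holomorphic on $U$.

**Step 2: local approximation by divisors.** Fix a smooth $\chi:X\to[0,1]$ that is supported in $\{u>\eta\}$ and equals $1$ on $\{u\ge2\eta\}$. Extend $\chi G_j$ by zero to $B_4$. By (5),
$$|\bar\partial(\chi G_j)|\le Ce^{N(\Phi+3\eta)}.$$
Apply (H1) on $B_4$ with $\phi=2N\Phi$, and then (H2) with $r=1/N$. We obtain functions $s_j$ with $\bar\partial s_j=\bar\partial(\chi G_j)$ and
$$|s_j|\le CN^ne^{N(\Phi+3\eta)}\quad\text{on }B_3 .$$

By (H3) and Hartogs' lemma, there are an integer $N_0$ and a holomorphic function $H$ on $B_4$, both independent of $N$, such that
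$$N_0^{-1}\log|H|\le\Phi+\eta\ \text{ on }B_3,\qquad\int_{B_1}\big|N_0^{-1}\log|H|-\Phi\big|\,d\mu\le\eta .$$
For constants $\zeta_j$ of modulus one, define
$$F_j=\chi G_j-s_j+\zeta_jH^{N/N_0},\qquad\psi_j=\frac1N\log|F_j|-\Phi,\qquad\psi=\sum_ja_j\psi_j .$$
The $F_j$ are holomorphic.

Let $W=\{u>6\eta\}$. The mean of $\log|F_j|$ over the circle $|\zeta_j|=1$ is at least $\log|H^{N/N_0}|$. By Fubini's theorem, we can choose the $\zeta_j$ so that
$$\int_{B_1\setminus W}\psi\,d\mu\ge-\eta .\tag{6}$$

For large $N$ we have $|F_j-\chi G_j|\le e^{N(\Phi+4\eta)}$ on $B_3$. Together with (5), this gives
$$\psi_j\le u+5\eta\quad\text{on }B_3,\tag{7}$$
and $|F_j/G_j-1|\le e^{-N(u-5\eta)}\le\frac12$ on $W\cap B_3$.

Using the principal logarithm, define the holomorphic function $\ell=\sum_ja_j\log(F_j/G_j)$ on $W\cap B_3$. On that set,
$$|\ell|\le2e^{-N(u-5\eta)}\le 2e^{-N\eta},\qquad\psi=u+q+\frac1N\mathrm{Re}\,\ell .\tag{8}$$

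**Step 3: gluing and correction.** Fix a smooth $\theta:X\to[0,1]$ that is supported in $B_2$ and equals $1$ on $B_1$. On $W\cup B_1$ define
$$w=\begin{cases}\psi&\text{on }B_1,\\ u+q+\frac1N\mathrm{Re}(\theta\ell)&\text{on }W,\end{cases}\qquad\qquad\alpha=\begin{cases}0&\text{on }B_1,\\ \bar\partial(\theta\ell)&\text{on }W.\end{cases}$$
The definitions agree on the overlap. The form $\alpha$ is smooth and $\bar\partial$-closed, and $|\alpha|\le C$. The function $w$ is continuous with values in $[-\infty,\infty)$, and smooth where it is finite. For large $N$,
$$w\le u+5\eta\ \text{ on }W\cup B_1,\qquad|w-u|\le2\eta\ \text{ on }W.\tag{9}$$

Put $\rho=w+h$ and $Y=\{\rho>12\eta\}\subset W\cup B_1$. By (9),
$$\{\rho\ge12\eta\}\subset\{u\ge7\eta\}\cup\operatorname{supp}h .$$
The right side is a compact subset of $W\cup B_1$, so the left side is compact too.

On $Y$ we have $dd^cw=-\sigma$, apart from the error $N^{-1}dd^c\,\mathrm{Re}(\theta\ell)$ on $Y\cap(B_2\setminus B_1)$. This last set lies in the fixed compact subset $\{u\ge7\eta\}\cap\overline{B_2}$ of $W\cap B_3$. By (8) and Cauchy's estimates, the error is $O(e^{-N\eta})$. Hence, for large $N$,
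$$-dd^c\rho\ge\tfrac12(\sigma-dd^ch)>0\quad\text{on }Y .$$
It follows that $-\log(\rho-12\eta)$ is a strictly psh exhaustion of $Y$, so $Y$ is Stein. It also follows that (H1) applies on $Y$ with $\phi=-2N\rho$, for large $N$.

Where $\alpha\ne0$ we have $h=0$, and thus $\rho\le u+2\eta$. By (8), $|\alpha|e^{N\rho}\le Ce^{7N\eta}$. So (H1) gives a smooth function $\beta$ on $Y$ with
$$\bar\partial\beta=\alpha,\qquad\int_Y|\beta|^2e^{2N\rho}\sigma^n\le Ce^{14N\eta}.\tag{10}$$
The function $\theta\ell-\beta$ is holomorphic on $Y\cap W$. On $Y\cap B_1$, the function $\beta$ is holomorphic and no $F_j$ vanishes. Therefore
$$dd^c\Big(w-\frac1N\mathrm{Re}\,\beta\Big)=-\sigma\quad\text{on }Y.\tag{11}$$

**Step 4: the correction is small on a smaller set.** Let
$$Y'=\{w+\kappa h>L\eta\}\subset Y.$$
We claim that $|\beta|\le Ce^{-N\eta}$ on $Y'$.

Fix $x\in Y'$ and put
$$r=\exp\big(-N(\kappa h(x)/a+2\eta)\big)\le e^{-2N\eta}.$$
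We first show that, for $N$ large independently of $x$,
$$B(x,r)\subset W\cup B_1\qquad\text{and}\qquad\rho\ge\rho(x)-5\eta\ \text{ on }B(x,r).\tag{12}$$

Suppose that $u(x)\ge7\eta$. By uniform continuity, $B(x,r)\subset W$, and $u+h$ oscillates by at most $\eta$ on this ball. So (12) follows from (9).

Suppose instead that $u(x)<7\eta$. Then $w(x)<12\eta$, so $h(x)>0$ and $x\in\operatorname{supp}h$. By (7), every $\psi_j(x)-12\eta$ is negative. Hence
$$a\big(\psi_j(x)-12\eta\big)\ge a_j\big(\psi_j(x)-12\eta\big)\ge\psi(x)-12\eta\ge-\kappa h(x),$$
which means that
$$|F_j(x)|\ge\exp\big(N(\Phi(x)+12\eta-\kappa h(x)/a)\big).$$
On the other hand, (7) and uniform continuity give $|F_j|\le e^{N(\Phi(x)+13\eta)}$ on a ball $B(x,r_0)\subset B_1$, with $r_0$ independent of $x$ and $N$. Cauchy's estimate now gives, on $B(x,r)$,
$$|F_j-F_j(x)|\le Cr\,e^{N(\Phi(x)+13\eta)}\le Ce^{-N\eta}|F_j(x)|\le\tfrac12|F_j(x)| .$$
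Thus $\rho\ge\rho(x)-N^{-1}\log2-Cr$ on $B(x,r)$. This proves (12).

Since $\rho(x)>L\eta+(1-\kappa)h(x)$ and $L\ge18$, (12) shows that $B(x,r)\subset Y$. By (H2), (10) and (12),
$$\begin{aligned}|\beta(x)|&\le Cr^{-n}e^{N(12\eta-\rho(x))}+Cr\\&\le C\exp\Big(N\Big[\Big(\frac{n\kappa}a-(1-\kappa)\Big)h(x)+(2n+12-L)\eta\Big]\Big)+Cr\\&=Ce^{-6N\eta}+Cr ,\end{aligned}$$
by the choice of $\kappa$ and $L$. This proves the claim.

**Step 5: the new function.** Fix $N$ so large that all the above holds and $|\beta|/N\le\eta$ on $Y'$. Define
$$u'=\Big(w+\kappa h-\frac1N\mathrm{Re}\,\beta-(L+2)\eta\Big)_+\ \text{ on }Y',\qquad u'=0\ \text{ on }X\setminus Y'.$$
This function vanishes outside the compact subset $\{w+\kappa h\ge(L+1)\eta\}$ of $Y'$, so it is continuous. By (11), it belongs to $\mathcal A(\sigma-\kappa\,dd^ch)$. By (9), $u'\le u+\kappa h$.

We also have $u'\ge w+\kappa h-(L+3)\eta$ on all of $W\cup B_1$, because the right side is negative outside $Y'$. Therefore
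$$u+\kappa h-u'\le\begin{cases}(L+5)\eta&\text{on }W,\\(L+9)\eta-\psi&\text{on }B_1\setminus W,\\6\eta&\text{elsewhere.}\end{cases}$$
Since $\{u\ge\varepsilon\}\subset W$, the first line gives the required pointwise lower bound. By (6), the integral of $u+\kappa h-u'$ is at most $(L+10)\eta=\varepsilon$. ∎

### Iteration

Choose a smooth partition of unity $\chi_1,\dots,\chi_\nu$ on $X$, each member of which has compact support in the ball $B_1$ of some chart. Put $h_j=c\chi_j$, with $c>0$ so small that
$$\omega-\sum_jt_j\,dd^ch_j>0\qquad\text{for all }t_1,\dots,t_\nu\in[0,1].$$
Let $\gamma=\kappa c$.

Given $u\in\mathcal A(\omega)$ and $\varepsilon'>0$, apply Proposition 4 successively with $h_1,\dots,h_\nu$, each time with error $\varepsilon'/\nu$. At the $j$-th step the Kähler form is $\sigma=\omega-\kappa\sum_{i<j}dd^ch_i$. Since $\sum_jh_j=c$ is constant, the final Kähler form is $\omega$ again. A point where $u\geq\varepsilon'$ has value at least $\varepsilon'/\nu$ before each step. We thus obtain $u'\in\mathcal A(\omega)$ with
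$$u'\le u+\gamma,\qquad u'\ge u+\gamma-\varepsilon'\ \text{ on }\{u\ge\varepsilon'\},\qquad\int(u+\gamma-u')\,d\mu\le\varepsilon'.\tag{13}$$

Now choose $0<\varepsilon_k\le\min(1,\gamma)$ with $\sum_{k\geq 0}\varepsilon_k\le\varepsilon$. Start from $u_0=0$, and obtain $u_{k+1}$ from $u_k$ by (13) with $\varepsilon'=\varepsilon_k$. The $\omega$-psh functions $\varphi_k=u_k-k\gamma$ decrease, and $\int\varphi_k\,d\mu\ge-\varepsilon$. Their limit $\varphi\le0$ is therefore $\omega$-psh, with $\int|\varphi|\,d\mu\le\varepsilon$.

By (13), the open sets $\Omega_k=\{u_k>1\}$ increase, and $0\le\varphi_j-\varphi_{j+1}\le\varepsilon_j$ on $\Omega_k$ for all $j\ge k$. So the convergence is uniform on each $\Omega_k$. Uniform limits of pluriharmonic functions are pluriharmonic. Hence $\varphi$ is smooth and satisfies $\omega+dd^c\varphi=0$ on $\bigcup_k\Omega_k$.

Outside this union, $\varphi_k\le1-k\gamma$ for all $k$, so $\varphi=-\infty$. Thus $K=X\setminus\bigcup_k\Omega_k$ is compact. Since $\varphi$ is upper semicontinuous, $-\varphi$ is an exhaustion of $X\setminus K$. It is strictly psh, so $X\setminus K$ is Stein. This proves Theorem C. ∎

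## 5. Optimality on every Kähler manifold

We give examples in $\mathcal C$. They may be replaced by elements of $\mathcal H$ at uniform distance at most $1$, renormalized if necessary, without changing any of the limits below.

Take $\varphi$ from Theorem C, and for $R>0$ put
$$u_R=(\varphi+R)_+\in\mathcal A(\omega),\qquad A_R=\int u_R\,d\mu .$$
Then $0\le u_R\le R$ and $A_R=R+O(1)$. In particular, $u_R/R\to1$ in $L^1(\mu)$.

On the open set $\{u_R>0\}$ we have $\omega_{tu_R}=(1-t)\omega$. So (F1) gives, for $0\le s\le1$,
$$I(su_R)=A_R\int_0^s(1-t)^n\,dt .\tag{14}$$
In particular, $I(u_R)=A_R/(n+1)$ and $J(u_R)=nA_R/(n+1)$.

Let $f_R$ be the initial velocity of the geodesic from $0$ to $u_R$. By (F4), $0\le f_R\le R$.

**Lemma 5.** *As $R\to\infty$, the law of $f_R/R$ under $\mu$ converges weakly to the law of $1-\xi$.*

*Proof.* Let $0\le s\le1$. Since $su_R\le P(u_R,sR)$, equations (2) and (14) give
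$$\int(f_R-sR)_+\,d\mu=I(u_R)-I(P(u_R,sR))\le A_R\frac{(1-s)^{n+1}}{n+1}=A_R\,\mathbb E(1-\xi-s)_+ .$$
Corollary 3 bounds the same integral from below by $\mathbb E\big(A_R(1-\xi)-sR\big)_+$. Therefore
$$\int(f_R/R-s)_+\,d\mu\longrightarrow\mathbb E(1-\xi-s)_+ .$$
The constants and the functions $(x-s)_+$ span a dense subspace of $C^0([0,1])$, so the lemma follows. ∎

**The constants $c_{n,p}$.** Let $u=u_R-I(u_R)$, so that $I(u)=0$. By (F4) and Lemma 5,
$$\frac{J(u)}R\to\frac n{n+1},\qquad\frac{d_p(0,u)}R\to\Big(\mathbb E\Big|\frac n{n+1}-\xi\Big|^p\Big)^{1/p}=\frac n{n+1}\,c_{n,p}.$$
Thus $J(u)\to\infty$ and $d_p(0,u)/J(u)\to c_{n,p}$. This proves optimality in Theorem B(1) and identifies the lower limit in Theorem A.

**The constant in Theorem B(2).** Let $\lambda=2^{-1/(n+1)}$ and $u=u_R-(1-\lambda)R$. Then $R^{-1}\int|u|\,d\mu\to\lambda$, while
$$\frac{d_1(0,u)}R\to\mathbb E|\lambda-\xi|=\frac{2\lambda^{n+1}}{n+1}-\lambda+\frac n{n+1}=1-\lambda .$$
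So $d_1(0,u)\big/\int|u|\,d\mu$ tends to $(1-\lambda)/\lambda=2^{1/(n+1)}-1$, and both terms tend to infinity.

**The constant $2$.** Fix $0<s<1$ and let $u=su_R-I(su_R)$. By (14),
$$J(u)=A_R\int_0^s\big(1-(1-t)^n\big)dt\to\infty.$$
Since $\mathrm{MA}(u)\ge(1-s)^n\mu$, (F4) and (F1) give
$$d_1(0,u)=2\big(I(u)-I(P(u,0))\big)\ge2\int u_+\,\mathrm{MA}(u)\ge2(1-s)^nJ(u).$$
Letting $s\to0$ shows that the upper limit in Theorem A is $2$. This completes the proofs of Theorems A and B. ∎
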